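\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{co}{Corollary}[section]
\newtheorem{defi}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prb}{\mathbb{P}}
\newcommand{\qprb}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\epf}{\hfill$\Box$\par\medskip}

\title{On measure solutions of quadratic backward stochastic differential
equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ankirchner, Imkeller and Popier showed that a bounded solution of a backward
stochastic differential equation (BSDE) of quadratic growth is a measure
solution: it is the conditional expectation of its terminal variable under an
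equivalent probability which removes the generator. We give a proof in which
the essential step, that the Girsanov density has mean one, is read off from an
algebraic identity between two stochastic exponentials. It uses no auxiliary
measures, no estimate of the control process and no BMO theory. The same lemma
determines exactly which classical solutions are measure solutions when the
hypotheses of the original statement are taken literally.
\end{abstract}

\section*{Introduction}

A claim in a complete market can be priced in two ways. One may follow a
replicating portfolio backwards from maturity. Or one may change the
probability so that the portfolio loses its drift, and take conditional
expectations. The first way leads to a backward stochastic differential
equation (BSDE)
\begin{equation}\label{BSDE}
Y_t=\xi-\int_t^T Z_s\,dW_s+\int_t^T f(s,Z_s)\,ds,\qquad t\in[0,T],
\end{equation}
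solved for Lipschitz generators $f$ by Pardoux, Peng \cite{PP}, and for
generators of quadratic growth and bounded $\xi$ by Kobylanski \cite{Kob}. The
second way was carried over to such equations by Ankirchner, Imkeller, Popier
\cite{AIP} under the name of \emph{measure solutions}, and developed further by
Fromm, Imkeller, Zhang \cite{FIZ}. The main theorem of \cite{AIP}, Theorem 1.1
there, says that in the bounded case the two ways agree. Write
$f(s,z)=z\,g(s,z)$ and $\theta_s=g(s,Z_s)$. The whole difficulty is to show that
$$
V=\exp\Big(\int_0^\cdot\theta_s\,dW_s-\frac12\int_0^\cdot\theta_s^2\,ds\Big)
$$
satisfies $\E V_T=1$, although $\theta$ may be as large as the control process
$Z$.

\medskip
We know of two earlier proofs. In \cite{AIP} one stops $V$, obtains a sequence
of measures $\qprb^n$, and applies Girsanov's theorem, It\^o's isometry and
Chebyshev's inequality under each of them, in order to verify a non-explosion
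criterion from Liptser, Shiryaev \cite{LS}. The proof that is standard today
applies It\^o's formula to an exponential of $Y$ and deduces by localization and
conditioning that $\int Z\,dW$ is a BMO martingale, see Mania, Schweizer
\cite[Proposition 7]{MS}. It then calls on Kazamaki's theorem on exponentials of
BMO martingales \cite[Theorem 2.3]{Kaz}. Both proofs first estimate
$\int Z_s^2\,ds$ and then feed the estimate into a martingale criterion.

In this paper we dispense with both steps. We replace $\theta$ by
$\theta-\lambda Z$ with a small $\lambda>0$. By the BSDE itself, this multiplies
$V$ by
$$
\exp\Big(-\lambda(Y-Y_0)-\frac{\lambda^2}{2}\int_0^\cdot Z_s^2\,ds\Big).
$$
The first term in the exponent is uniformly small. The second suppresses the
paths on which $V$ could lose mass. Taking expectations gives
$\E V_T\ge e^{-2\lambda\|Y\|_\infty}$, and it remains to let $\lambda$ tend to
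$0$. The argument stays under the original measure and needs only a one-sided
bound on $Y$. Unlike the BMO method, it is not designed to give higher moments
of $V_T$, which the theorem does not ask for.

The idea of perturbing a stochastic exponential and letting the perturbation
vanish is taken from Krylov's proof of Novikov's criterion \cite{Kry}, where the
integrand is multiplied by $1-\varepsilon$ and H\"older's inequality is applied.
Stopping at a level of a quadratic variation is as in \cite{AIP}. The
factorization of the perturbed exponential is classical and also underlies the
mixed Novikov--Kazamaki criteria, see Ruf \cite{Ruf}. The closest of these to
our Lemma \ref{key} is Theorem 1 of Chikvinidze \cite{Chi}, with his process $a$
taken to be $1-Z/\theta$. Its proof goes through Ruf's criterion, a change of
measure and Novikov's criterion. What we contribute is the direct argument
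obtained by perturbing in the direction of $Z$.

\medskip
One point about the hypotheses has to be made. (We refer throughout to the arXiv
version of \cite{AIP}.) The proof in \cite{AIP} works with a bounded $Y$, as
provided by \cite{Kob}, and with a bound $g(s,z)^2\le C(1+z^2)$. Both are
treated there as consequences of the stated assumptions. They are not, and
without either of them the assertion is false. We therefore list them
explicitly, and show separately what holds in their absence.

\medskip
The material is arranged as follows. Section \ref{sec1} contains the definitions
and the complete proof of the theorem. In Section \ref{sec2}, which is not
needed for that proof, we give the two counterexamples. We then obtain a
necessary and sufficient condition under the literal assumptions of \cite{AIP},
so that every case in which the original assertion is true is covered.

\section{Measure solutions: Definition and the bounded case}\label{sec1}

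We begin by fixing the setting, which is that of \cite{AIP}. Let $W$ be a
one-dimensional Brownian motion on $(\Omega,\cF,\prb)$ with time interval
$[0,T]$, and $(\cF_t)$ its augmented filtration. Martingales and Brownian
motions always refer to this filtration. The terminal variable $\xi$ is
$\cF_T$-measurable, and the generator $f:\Omega\times[0,T]\times\R\to\R$ is
subject to

{\flushleft\bf Assumption (H1):}
\begin{itemize}
\item[(i)] $f(\cdot,\cdot,z)$ is predictable for each $z$;
\item[(ii)] $f(s,z)=z\,g(s,z)$, where $g(s,\cdot)$ is continuous for each $s$;
\item[(iii)] $|f(s,z)|\le c(1+z^2)$ for a constant $c$.
\end{itemize}
For $|z|\ge1$ it follows that $|g(s,z)|\le2c|z|$. Hence the bound
\begin{equation}\label{G}
g(s,z)^2\le C(1+z^2)
\end{equation}
used in \cite{AIP} only adds that $g$ is bounded on
$\Omega\times[0,T]\times[-1,1]$. This is the case if $g$ is deterministic and
jointly continuous, or if $f(s,z)=z^2b(s,z)$ with bounded $b$.

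A \emph{classical solution} is a predictable pair $(Y,Z)$ for which, almost
surely, $\int_0^TZ_s^2\,ds<\infty$ and (\ref{BSDE}) holds. We call it
\emph{bounded} if $\|Y\|_\infty=\|\sup_t|Y_t|\,\|_{L^\infty}$ is finite.

\begin{defi}
Let $\qprb$ be a probability on $(\Omega,\cF)$ with $\xi\in L^1(\qprb)$, and
$(Y,Z)$ a predictable pair with $\int_0^TZ_s^2\,ds<\infty$ $\qprb$-a.s. Then
$(Y,Z,\qprb)$ is a \emph{measure solution} of (\ref{BSDE}) if
$\tW=W-\int_0^\cdot g(s,Z_s)\,ds$ is a Brownian motion under $\qprb$ and
$$
Y_t=\E^\qprb(\xi|\cF_t)=\xi-\int_t^TZ_s\,d\tW_s,\qquad t\in[0,T].
$$
\end{defi}

For predictable $h$ with $\int_0^Th_s^2\,ds<\infty$ a.s.\ we write
$$
\cE(h)=\exp\Big(\int_0^\cdot h_s\,dW_s-\frac12\int_0^\cdot h_s^2\,ds\Big).
$$
For every stopping time $\tau\le T$,
\begin{equation}\label{basic}
\E\,\cE(h)_\tau\le1,\quad\mbox{with equality if }\int_0^\tau h_s^2\,ds
\mbox{ is bounded.}
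\end{equation}
The inequality holds because $\cE(h)$ is a positive local martingale. The
equality holds because $\cE(h)^2=\cE(2h)\exp(\int_0^\cdot h_s^2\,ds)$, so that
the values of $\cE(h)$ at stopping times before $\tau$ are bounded in $L^2$.
The following lemma uses nothing else. In particular it does not require that
$W$ generate the filtration.

\begin{lem}\label{key}
Let $\theta$ and $Z$ be predictable, with $A=\int_0^\cdot Z_s^2\,ds$ finite on
$[0,T]$. Assume that for some constants $C$ and $K$
$$
\theta^2\le C(1+Z^2)\qquad\mbox{and}\qquad
X:=\int_0^\cdot Z_s\,(dW_s-\theta_s\,ds)\ge-K .
$$
Then $\E\,\cE(\theta)_T=1$.
\end{lem}

\pf Put $V=\cE(\theta)$ and let $\lambda>0$. Expanding $(\theta-\lambda Z)^2$
gives
\begin{equation}\label{identity}
\cE(\theta-\lambda Z)=V\,e^{-\lambda X-\lambda^2A/2}
\le e^{\lambda K}\,V\,e^{-\lambda^2A/2}.
\end{equation}
Let $\tau=T\wedge\inf\{t:A_t\ge n\}$. Since
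$\int_0^\tau(\theta_s-\lambda Z_s)^2\,ds\le2C(T+n)+2\lambda^2n$, the left side
of (\ref{identity}) has mean one at $\tau$. On every path $\tau=T$ or
$A_\tau=n$. Hence
$$
e^{-\lambda K}\le\E\big(V_\tau\,e^{-\lambda^2A_\tau/2}\big)
\le\E V_T+e^{-\lambda^2n/2}\,\E V_\tau\le\E V_T+e^{-\lambda^2n/2}.
$$
Let $n\to\infty$ and then $\lambda\to0$. This gives $\E V_T\ge1$, and the
reverse inequality is in (\ref{basic}). \epf

We can now prove the theorem of Ankirchner, Imkeller and Popier.

\begin{thm}\label{main}
Let $\xi$ be bounded and let $f$ satisfy (H1) and (\ref{G}). Then every bounded
classical solution $(Y,Z)$ of (\ref{BSDE}) extends to a measure solution
$(Y,Z,\qprb)$ with $\qprb$ equivalent to $\prb$.
\end{thm}

\pf With $\theta_s=g(s,Z_s)$, equation (\ref{BSDE}) reads
$$
\int_0^tZ_s\,(dW_s-\theta_s\,ds)=Y_t-Y_0\ge-2\|Y\|_\infty .
$$
By Lemma \ref{key}, $\qprb=\cE(\theta)_T\cdot\prb$ is a probability measure. Its
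density is positive, so $\qprb\sim\prb$. By Girsanov's theorem
\cite[Chapter VIII]{RY}, $\tW=W-\int_0^\cdot\theta_s\,ds$ is a
$\qprb$-Brownian motion. Thus $Y=Y_0+\int_0^\cdot Z_s\,d\tW_s$ is a bounded
local $\qprb$-martingale, hence a $\qprb$-martingale, and its terminal value is
$\xi$. \epf

The converse is immediate, and we arrive at Corollary 1.1 of \cite{AIP}.

\begin{co}
Let $\xi$ be bounded and let $f$ satisfy (H1) and (\ref{G}). A pair $(Y,Z)$
extends to a measure solution with $\qprb\sim\prb$ if and only if it is a
bounded classical solution.
\end{co}

\pf If $(Y,Z,\qprb)$ is a measure solution and $\qprb\sim\prb$, then
$Y=\E^\qprb(\xi|\cF_\cdot)$ is bounded, and inserting
$d\tW_s=dW_s-g(s,Z_s)\,ds$ yields (\ref{BSDE}). The other implication is Theorem
\ref{main}. \epf

{\flushleft\bf Remarks:}

1. Both proofs hold word for word for a $d$-dimensional Brownian motion and
$f=\langle z,g\rangle$ with $|g|^2\le C(1+|z|^2)$, products being read as scalar
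products. The function $g$ may also depend on $y$.

\smallskip
2. Lemma \ref{key}, applied to $Z$ or to $-Z$, shows that the density has mean
one as soon as $Y$ is bounded on one side. For $f(z)=\alpha z^2$ with $\alpha>0$
and $\E e^{2\alpha\xi}<\infty$, the solution
$Y=\frac1{2\alpha}\ln\E(e^{2\alpha\xi}|\cF_\cdot)$ inherits any constant upper
or lower bound of $\xi$. So the lemma also yields the martingale property of the
density that is derived from Kazamaki's criterion in the proofs of Theorems 2.1
and 2.2 of \cite{AIP}. For unbounded $Y$, however, we only conclude that $Y$ is
a local $\qprb$-martingale.

\section{Measure and non-measure solutions under Assumption (H1)
alone}\label{sec2}

In this section $\xi$ is still bounded, but we drop (\ref{G}) and admit all
classical solutions. We first see that two things can go wrong, and then that
nothing else can.

\subsection{Two classical solutions that are not measure solutions}

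In both examples $T=1$. The first is the familiar doubling strategy, and shows
that $Y$ has to be assumed bounded.

{\flushleft\bf Example 1:}
Let $f=0$ and $\xi=0$. The process $B_t=\int_0^t(1-s)^{-1}dW_s$, $t<1$, is a
Brownian motion run with the clock $t/(1-t)$. It therefore reaches $-1$ for the
first time at some $\sigma<1$. Put
$$
Y_t=1+B_{t\wedge\sigma},\qquad Z_t=(1-t)^{-1}1_{\{t\le\sigma\}} .
$$
Then $\int_0^1Z_s^2\,ds=\sigma/(1-\sigma)<\infty$ and $Y_1=0$, so $(Y,Z)$ is a
classical solution. But $Y_0=1$, while $\E^\qprb(\xi|\cF_0)=0$ for every
$\qprb$. \epf

The second shows that (H1) does not control $g$ near $z=0$.

{\flushleft\bf Example 2:}
Let $f(s,z)=\sin(z/s)$ for $s>0$, and $f(0,z)=0$. Then (H1) holds with $c=1$.
Let $U_t=\int_0^ts\,dW_s-t\sin1$ and $\sigma=1\wedge\inf\{t:|U_t|\ge1\}$, and
put
$$
Y_t=U_{t\wedge\sigma},\qquad Z_t=t\,1_{\{t\le\sigma\}},\qquad\xi=U_\sigma .
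$$
This is a classical solution with $|Y|\le1$. But $\sigma>0$, and
$g(s,Z_s)=(\sin1)/s$ for $0<s\le\sigma$. Hence $\int_0^tg(s,Z_s)\,ds$ diverges
for all $t>0$, and $\tW$ does not exist. \epf

\subsection{A necessary and sufficient condition}

Given a classical solution, we split $\theta_s=g(s,Z_s)$ as
$$
\theta=\eta+\zeta,\qquad\eta=\theta\,1_{\{|Z|\le1\}},\qquad
\zeta=\theta\,1_{\{|Z|>1\}} .
$$
By (H1) we have $|\zeta|\le2c|Z|$. The part $\zeta$, which carries the quadratic
growth, turns out to have no influence on the measure solution property.

\begin{thm}\label{exact}
Let $\xi$ be bounded and let $f$ satisfy (H1). A classical solution $(Y,Z)$
extends to a measure solution with $\qprb\sim\prb$ if and only if $Y$ is bounded
and
\begin{equation}\label{small}
\int_0^T\eta_s^2\,ds<\infty\ \mbox{ a.s.},\qquad\E\,\cE(\eta)_T=1 .
\end{equation}
\end{thm}

\pf Let $Y$ be bounded and assume (\ref{small}). Under
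$\prb'=\cE(\eta)_T\cdot\prb$ the process $W'=W-\int_0^\cdot\eta_s\,ds$ is a
Brownian motion, and $Y-Y_0=\int_0^\cdot Z_s\,(dW'_s-\zeta_s\,ds)$. Since
$\eta\zeta=0$, the exponential of $\zeta$ formed with $W'$ equals $\cE(\zeta)$,
and $\cE(\theta)=\cE(\eta)\cE(\zeta)$. Lemma \ref{key} under $\prb'$ gives
$\E\,\cE(\theta)_T=\E^{\prb'}\cE(\zeta)_T=1$. We conclude as in Theorem
\ref{main}.

Conversely, let $(Y,Z,\qprb)$ be a measure solution with $\qprb\sim\prb$. Then
$Y=\E^\qprb(\xi|\cF_\cdot)$ is bounded. The density process of $\qprb$ is a
positive martingale of the Brownian filtration, so by martingale representation
it equals $\cE(h)$ for some $h$. Both $\tW$ and $W-\int_0^\cdot h_s\,ds$ are
$\qprb$-Brownian motions. Their difference has finite variation and therefore
vanishes. Thus $h=\theta$ almost everywhere. This gives the first part of
(\ref{small}), and $\qprb=\cE(\theta)_T\cdot\prb$ on $\cF_T$.

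Now let $k=4c+1$ and $Z'=-ke^{kY}Z$. Since $dY=Z\,d\tW$ and
$Z\zeta\le\frac k2Z^2$, It\^o's formula gives
$$
\int_0^tZ'_s\,(d\tW_s+\zeta_s\,ds)
=e^{kY_0}-e^{kY_t}+\int_0^tke^{kY_s}\Big(\frac k2Z_s^2-Z_s\zeta_s\Big)ds
\ge-e^{k\|Y\|_\infty}.
$$
Moreover $|\zeta|\le e^{k\|Y\|_\infty}|Z'|$. So Lemma \ref{key} applies under
$\qprb$ to the pair $(-\zeta,Z')$ and the Brownian motion $\tW$. As
$\zeta\theta=\zeta^2$, the exponential of $-\zeta$ formed with $\tW$ is
$1/\cE(\zeta)$. Therefore
$$
1=\E^\qprb\big(1/\cE(\zeta)_T\big)
=\E\big(\cE(\theta)_T/\cE(\zeta)_T\big)=\E\,\cE(\eta)_T ,
$$
which is the second part of (\ref{small}). \epf

{\flushleft\bf Remarks:}

1. By (\ref{basic}), condition (\ref{small}) holds whenever
$\int_0^T\sup_{|z|\le1}g(s,z)^2\,ds$ is bounded, and in particular under
(\ref{G}).

\smallskip
2. Fromm, Imkeller, Zhang \cite{FIZ} allow a random bound
$|g(s,z)|\le C(|z|+\phi_s)$, where $\int_0^\cdot\phi_s\,dW_s$ is a BMO
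martingale. To our recollection the journal version of \cite{AIP} imposes a
bound of this kind near $z=0$. Under (H1) and such a bound,
$\int_0^\cdot\eta_s\,dW_s$ is a BMO martingale as well. The exponential of a
continuous BMO martingale is a uniformly integrable martingale
\cite[Theorem 2.3]{Kaz}, so (\ref{small}) holds, and again every bounded
classical solution is a measure solution. BMO theory enters here only through
the assumption on $\phi$.

\end{document}
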